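# $\gamma\nu\to\gamma\gamma\nu$ and crossed processes at energies far above $m_e$: cross sections in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** For center of mass energies well above $m_e$ and well below $m_W$, the electron-loop cross sections for $\gamma\nu\to\gamma\gamma\nu$, $\gamma\gamma\to\nu\bar\nu\gamma$ and $\nu\bar\nu\to\gamma\gamma\gamma$ grow as the square of the energy. The first two have been known only from numerical integration at finite energy. We integrate the massless electron box over phase space analytically and obtain their coefficients in terms of zeta values and $\ln2$. We also obtain the $\nu\bar\nu$ mass spectrum, the dependence on the initial helicities in the $\gamma\gamma$ channel, and the complete distribution of the scattered neutrino in the $\gamma\nu$ channel.

## I. Introduction

The $2\to3$ photon–neutrino processes escape the suppression that affects $\gamma\nu\to\gamma\nu$. When the center of mass energy $2\omega$ is small compared to $m_e$, they follow from an effective interaction and grow as $\omega^{10}$ [1]. Dicus, Kao and Repko [2] integrated the full electron box numerically and found an $\omega^2$ law for $\omega\gtrsim50m_e$. They proposed using their values at $\omega=100m_e$ to extrapolate to higher energies. Abada, Matias and Pittau [3] confirmed the calculation, added one term to the low-energy expansion, and gave fits for $1.7<\omega/m_e<100$.

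The coefficient of $\omega^2$ for $\nu\bar\nu\to\gamma\gamma\gamma$ can be read off from the massless-fermion contribution to $Z\to\gamma\gamma\gamma$, which is known in closed form [4]. The other two channels do not follow from that width. Their amplitudes are complex, the mass of the virtual photon is integrated over, and $\gamma\nu\to\gamma\gamma\nu$ requires the longitudinal polarization separately. To our knowledge their coefficients have not been obtained analytically, and our purpose is to obtain them. We work to lowest order in $G_F$ and $\alpha$ and set $m_e=0$ in the box, as in Ref. [4].

The next Section reduces the cross sections to six integrals and gives their values. A discussion of the results follows. The Appendices contain the integrations.

## II. $2\to3$ processes and the massless box

For $\omega\ll m_W$ the amplitude is that of photon–photon scattering, with one factor $e\,\epsilon_\mu$ replaced by $(G_Fa/\sqrt2)\,\bar u\gamma_\mu(1+\gamma_5)u$. For $\nu_e$, $a=\frac12+2\sin^2\theta_W$ [2,3]. We write

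$$\sigma={\cal C}\,\sigma_0,\qquad \sigma_0=\frac{G_F^2a^2\alpha^3\omega^2}{\pi^4},\qquad s=4\omega^2 .\tag{1}$$

Take the photon momenta $k_i$ outgoing. Let $q=k_1+k_2+k_3$ and $(x,y,z)=(s_{12},s_{13},s_{23})/q^2$, so that $x+y+z=1$. A bar means $\bar x=1-x$, and $\zeta_n=\zeta(n)$. Define

$$X=\ln x,\qquad \ell_x=\frac X{\bar x},\qquad u_x=x\ell_x,\qquad h_x=\frac{du_x}{dx}=\frac{1+\ell_x}{\bar x},$$

and similarly $Y,\ell_y,u_y,h_y$. The box function is

$$E=XY+{\rm Li}_2(\bar x)+{\rm Li}_2(\bar y)-\zeta_2,\qquad \partial_yE=\frac Xy+\ell_y,\qquad E|_{z=0}=0 .\tag{2}$$

For $x<0$ we take $X=\ln|x|+i\pi$ and ${\rm Li}_2(\bar x)=\zeta_2-{\rm Li}_2(x)-X\ln\bar x$. The conjugate branch, which applies when $q^2<0$, gives the same cross sections.

The amplitudes with one virtual photon go back to Refs. [4,5]. We use the form in Eqs. (4.2), (4.3) and Appendix A of Gehrmann, Tancredi and Weihs [6]. With lepton labels 5 and 6, and up to a common factor,

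$$\begin{aligned}
A^{+--}&=\frac{\langle23\rangle}{\langle12\rangle\langle13\rangle[23]}\Big(\langle25\rangle\langle35\rangle[56]\,a_1+\langle23\rangle\langle25\rangle[26]\,a_2-\langle23\rangle\langle35\rangle[36]\,a_3\Big),\\
A^{+++}&=\frac{[13]\langle15\rangle[16]}{\langle12\rangle\langle23\rangle}\frac{\bar y}y+\frac{[23]\langle25\rangle[26]}{\langle12\rangle\langle13\rangle}\frac{\bar z}z-2\frac{[23]\langle25\rangle[16]}{\langle12\rangle\langle23\rangle}.
\end{aligned}\tag{3}$$

The one-loop coefficients can be arranged as $a_1=r-D$, $a_2=L_3-\bar xD/z$ and $a_3=L_2-\bar yD/z$, where

$$\begin{aligned}
F&=\frac E{z^2}+\frac{\ell_x+\ell_y}z,\qquad r=1+\ell_x+\ell_y,\qquad D=\bar xL_2+\bar yL_3-r,\\
L_2&=xF+\ell_y+h_x,\qquad L_3=yF+\ell_x+h_y .
\end{aligned}\tag{4}$$

These five functions are regular at $z=0$.

To square $A^{+--}$, put $\chi_i=\langle i5\rangle$ and use momentum conservation and the Schouten identity. Apart from phases, the amplitude becomes

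$$a_2\chi_2^2+a_3\chi_3^2+\frac{a_1-\bar ya_2-\bar xa_3}{\sqrt{xy}}\,\chi_2\chi_3 .$$

In the rest frame of $q$, the Gram matrix of the $\chi_i$ has diagonal entries $\bar y,\bar x$ and off-diagonal entry $\sqrt{xy}$. The sum over the polarizations of the virtual photon is therefore proportional to

$$\begin{aligned}
T(x,y)&=|a_1|^2+\frac z{2xy}|a_1-\bar ya_2-\bar xa_3|^2-2z\,{\rm Re}\,a_2a_3^*\\
&=|r|^2+|D|^2-2z\,{\rm Re}\,L_2L_3^* .
\end{aligned}\tag{5}$$

The structures multiplying $a_2$ and $a_3$ are the directions of $\mathbf k_2$ and $-\mathbf k_3$. Projecting on $\mathbf k_1$ and $\mathbf k_3$ gives the parts of $T$ that are longitudinal with respect to photons 1 and 3:

$$T_L^{(1)}=\frac{2xyz}{\bar z^2}|L_2-L_3|^2,\qquad T_L^{(3)}=\frac{2xyz}{\bar x^2}|L_3|^2 .\tag{6}$$

The same steps turn $A^{+++}$ into $(\bar y\chi_1^2+\bar z\chi_2^2-2\sqrt{yz}\,\chi_1\chi_2)/x$. This current is normal to the plane of the photons. It contributes 2 in the normalization of Eq. (5) and has no longitudinal part.

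As $q^2\to0$, $8\alpha^2r$ and $8\alpha^2D$ become, up to signs, the usual helicity amplitudes for real photons. This fixes the overall factor. The squared $\gamma^*\gamma\gamma\gamma$ amplitude, summed over helicities and contracted with $-g^{\mu\nu}$, is

$$\Sigma=128\alpha^4\,[\,2+T(x,y)+T(y,z)+T(z,x)\,].\tag{7}$$

With $\rho=x+y$, the angular integrals we need are

$$\begin{aligned}
f(x)&=\int_0^{\bar x}T\,dy, & f_L(x)&=\int_0^{\bar x}yz\,|L_3|^2dy,\\
g(\rho)&=\int_0^{\rho}T(x,\rho-x)\,dx,\qquad & g_L(\rho)&=\int_0^{\rho}xy\,|L_2-L_3|^2dx .
\end{aligned}\tag{8}$$

They are evaluated in Appendix A.

For $\nu\bar\nu\to\gamma\gamma\gamma$, three-body phase space gives ${\cal C}=\frac19\big(1+3\int_0^1f\,dx\big)$.

For $\gamma\gamma\to\nu\bar\nu\gamma$, integration over the neutrino pair gives a factor $G_F^2a^2q^2dq^2/(12\pi^2e^2)$. It multiplies the $\gamma\gamma\to\gamma\gamma^*$ cross section, for which $d\sigma/dt=\Sigma/(64\pi s^2)$. With $\mu=q^2/s$,

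$$\frac{d\sigma}{d\mu}=\frac{\sigma_0}6\Big[2\mu\bar\mu-\mu^2g(1-1/\mu)-2\mu^2f(1/\mu)\Big].\tag{9}$$

The minus signs arise because the upper limits in Eq. (8) are negative here.

For $\gamma\nu\to\gamma\gamma\nu$, let $\xi$ be the Bjorken variable and $\eta$ the inelasticity, so that $Q^2=-q^2=s\xi\eta$. The flux factor is $1/2s$, and the phase space of the final neutrino is $s\eta\,d\xi\,d\eta/16\pi^2$. Contraction with the neutrino tensor gives

$$\frac{4G_F^2a^2Q^2}{\eta^2}\Big[(1+\bar\eta^2)W_T+2\bar\eta\,W_L\Big],\qquad 2W_T-W_L=\frac1{32\pi e^2}\int_0^1\Sigma\,dv .$$

Here the three scaled invariants are $1-1/\xi$, $v/\xi$ and $\bar v/\xi$. To get $W_L$, replace each $T$ by $-T_L$ for the incoming photon and omit the 2 in Eq. (7). The result is

$$\frac{d^2\sigma}{d\xi\,d\eta}=\sigma_0\Big[\tfrac14(1+\bar\eta^2)(S+\Lambda)+\bar\eta\,\Lambda\Big],\tag{10}$$

$$S=2\xi+\xi^2g(1/\xi)+2\xi^2f(1-1/\xi),\qquad \Lambda=2\bar\xi\xi^3\big[g_L(1/\xi)+2f_L(1-1/\xi)\big].$$

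The total cross sections thus depend on six integrals over $(0,1)$, with arguments as in Eqs. (9) and (10):

$$\begin{aligned}
A_1&=-\!\int\!\mu^2g\,d\mu, & B_1&=\int\!\xi^2g\,d\xi, & \Lambda_1&=2\!\int\!\bar\xi\xi^3g_L\,d\xi,\\
A_2&=-\!\int\!\mu^2f\,d\mu,\quad & B_2&=\int\!\xi^2f\,d\xi,\quad & \Lambda_2&=2\!\int\!\bar\xi\xi^3f_L\,d\xi .
\end{aligned}\tag{11}$$

These are calculated in Appendices B and C and listed in Table I.

**Table I.** Each integral is the sum of the entries in its row multiplied by the column headings.

| | $\zeta_4\ln2$ | $\zeta_2\zeta_3$ | $\zeta_5$ | $\zeta_4$ | $\zeta_3$ | $\zeta_2$ | $1$ | value |
|---|---|---|---|---|---|---|---|---|
| $A_1$ | 0 | 0 | 0 | $-\frac{180637}{630}$ | $-\frac5{18}$ | $\frac{2255}{12}$ | $\frac{4759}{1080}$ | 2.8535 |
| $A_2$ | 0 | $-\frac{104}3$ | $-\frac{16}3$ | $\frac{374}9$ | $-\frac{74}9$ | $-\frac{53}{81}$ | $\frac{13643}{324}$ | 2.0478 |
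| $B_1$ | 150 | $\frac{142}3$ | $-\frac{487}6$ | $-\frac{8283}{80}$ | $\frac{106}3$ | $-\frac{89}3$ | $\frac{11}{30}$ | 3.9384 |
| $B_2$ | 0 | $\frac83$ | $-\frac{116}3$ | $\frac{61}6$ | $\frac{1849}{90}$ | $-\frac{151}{108}$ | $\frac{4319}{1080}$ | 2.5767 |
| $\Lambda_1$ | 87 | $\frac{439}{15}$ | $-\frac{3151}{60}$ | $-\frac{286303}{4800}$ | $\frac{140}3$ | $-\frac{1646}{45}$ | $-\frac{79}{1800}$ | 0.0086 |
| $\Lambda_2$ | 0 | 20 | $-20$ | $-\frac{19}{16}$ | $\frac{72121}{3600}$ | $-\frac{105179}{4320}$ | $-\frac{58159}{43200}$ | 0.2083 |

Integrating Eqs. (10) and (9), we find

$$\begin{aligned}
{\cal C}(\gamma\nu\to\gamma\gamma\nu)&=\tfrac13(1+B_1+2B_2)+\tfrac56(\Lambda_1+2\Lambda_2)\\
&=\frac{245}2\zeta_4\ln2+\frac{1355}{18}\zeta_2\zeta_3-\frac{9355}{72}\zeta_5-\frac{30497}{384}\zeta_4\\
&\quad+\frac{42229}{432}\zeta_3-\frac{70745}{864}\zeta_2+\frac{4361}{5184}\simeq3.7184,
\end{aligned}\tag{12}$$

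$$\begin{aligned}
{\cal C}(\gamma\gamma\to\nu\bar\nu\gamma)&=\tfrac16\big(\tfrac13+A_1+2A_2\big)\\
&=-\frac{104}9\zeta_2\zeta_3-\frac{16}9\zeta_5-\frac{4751}{140}\zeta_4-\frac{301}{108}\zeta_3\\
&\quad+\frac{60461}{1944}\zeta_2+\frac{288217}{19440}\simeq1.2138 .
\end{aligned}\tag{13}$$

## III. Discussion and conclusions

Two known results check the calculation. First, integrating Eq. (A4) over $0<x<1$ gives

$${\cal C}(\nu\bar\nu\to\gamma\gamma\gamma)=\tfrac1{18}\big(200\zeta_5-48\zeta_2\zeta_3+42\zeta_4-128\zeta_3+82\zeta_2-124\big)\simeq0.8308 .\tag{14}$$

The bracket is the constant in the $Z\to\gamma\gamma\gamma$ width [4]. Second, the limit $q^2\to0$ of $2+g/\rho+2f/\bar x$ gives

$$\sigma(\gamma\gamma\to\gamma\gamma)=\frac{\alpha^4}{2\pi\omega^2}\Big(\frac{108}5+\frac{13\pi^2}2-8\pi^2\zeta_3+\frac{148\pi^4}{225}-24\zeta_5\Big),$$

which is the high-energy light-by-light cross section [7].

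Table II compares the coefficients with the numerical work. Equations (12) and (13) lie about 9% above the values proposed for extrapolation in Ref. [2]. They lie 4% and 1% above the fits of Ref. [3].

**Table II.** Values of $\sigma/\sigma_0$. Ref. [2] does not state its value of $\sin^2\theta_W$, and we have used 0.23.

| initial state | $\gamma\nu$ | $\gamma\gamma$ | $\nu\bar\nu$ |
|---|---|---|---|
| Ref. [2], $\omega=100m_e$ | 3.42 | 1.12 | 0.81 |
| fits of Ref. [3], $\omega=100m_e$ | 3.58 | 1.20 | 0.84 |
| Eqs. (12)–(14) | 3.7184 | 1.2138 | 0.8308 |

We have not calculated or bounded the finite-mass corrections. We therefore cannot say how much of the difference is due to them, and how much to input parameters and numerical error. The massless integrand has no collinear poles, so we expect these corrections to vanish as $m_e^2/\omega^2$ times powers of $\ln(\omega/m_e)$.

The separate entries of Table I give further results. In Eq. (9), the first two terms come from initial photons of equal helicity and the last from opposite helicities. Hence

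$$\sigma_{++}=\big(\tfrac19+\tfrac13A_1\big)\sigma_0\simeq1.0623\,\sigma_0,\qquad \sigma_{+-}=\tfrac23A_2\,\sigma_0\simeq1.3652\,\sigma_0 .\tag{15}$$

In the $\gamma\nu$ channel, the final neutrino has energy $E'_\nu=\omega(1-\eta\bar\xi)$, and its scattering angle satisfies $E'_\nu(1-\cos\theta)=2\omega\xi\eta$. Equation (10) thus gives the massless form of the energy and angular distributions plotted in Ref. [2]. Its integral over $\xi$ is

$$\frac{d\sigma}{d\eta}\simeq\sigma_0\big[2.6293\,(1+\bar\eta^2)+0.4253\,\bar\eta\big],\tag{16}$$

with exact coefficients that follow from Table I.

Finally, heavier fermions enter the loop at sufficiently high energy [3]. Far from their thresholds, and where quarks can be treated as free, all the results hold with $a\to-\sum_fN_c^fQ_f^3g_V^f$. The sum runs over the fermions light compared to $\omega$. Here $g_V^f=T_3^f-2Q_f\sin^2\theta_W$, with 1 added for the charged lepton of the neutrino's own flavor.

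## Appendix A: The angular integrals

In the Appendices, a product $\phi\psi$ of two quantities linear in $X,Y,E$ means ${\rm Re}\,\phi\psi^*$, and a single such quantity means its real part. The identities used have real coefficients, so one calculation covers every channel.

### 1. Fixed $x$

Let $c=\bar x$, $C=\ln c$ and $\int=\int_0^cdy$. Define

$$P_1=\!\int\!\ell_y,\quad P_2=\!\int\!Y\ell_y,\quad I_1=\!\int\!\frac Ez,\quad I_2=\!\int\!\frac{EY}z,\quad I_3=\!\int\!E\ell_y,\quad I_4=\!\int\!\frac{E^2}z .$$

All six vanish at $x=1$. At fixed $y/c$ one has $\partial_xE=z\ell_y/(xc)$. Together with Eq. (2), this gives

$$P_1'=-\frac Cx,\quad P_2'=-\frac{C^2}x,\quad I_1'=\frac{P_1}{xc},\quad I_2'=\frac{P_2}{xc}-\frac{I_1}c,\quad I_3'=\frac{P_2}x+\ell_xP_1,\quad I_4'=\frac{2I_3}{xc}.\tag{A1}$$

Equation (2) also gives $z\partial_yF=2F+N/y$, where $N=\ell_x-\ell_y+h_y$. For any polynomial $\Pi$, integrating $\partial_y(yz\Pi F^2)$ yields

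$$\int\big[z\,\partial_y(y\Pi)+3y\Pi\big]F^2=-2\int\Pi NF .\tag{A2}$$

For $f$ and $f_L$ respectively, choose

$$\Pi=\tfrac43x^2c+\big(x-\tfrac83x^2\big)z+\Big(1-4x+\frac{4x^2}{3c}\Big)z^2+z^3,\qquad \Pi=\tfrac12c^2z-\tfrac52cz^2-z^3 .$$

The only terms quadratic in $F$ that remain are $-2(1-2x)z^3F^2$ and $3cz^3F^2$. In these we use $z^3F^2=E^2/z+2z^2F(\ell_x+\ell_y)-z(\ell_x+\ell_y)^2$.

Since $\bar yh_y=1+\ell_y$, the terms linear in $F$ reduce to $e_n=\int z^nF$, $d_n=\int z^nF\ell_y$ and $\int Fh_y$, with $n\le3$. Integrating the $y$ derivatives of $yz^{n+1}F$, $yzF\ell_y$, $yzFY$ and $yz^2FY$ gives

$$\begin{aligned}
(1-n)c\,e_n+n\,e_{n+1}&=-\!\int\!z^nN, & x\!\int\!Fh_y&=(1+c)d_0-d_1+e_0+\!\int\!\ell_yN,\\
xc\,d_0+c\,d_1+e_1&=-\!\int\!YN,\quad & d_3+x\,d_2+e_2&=-\!\int\!zYN .
\end{aligned}\tag{A3}$$

These relations leave $e_1$, $d_1$ and $d_2$, whose $E$-dependent parts are $I_1$, $(I_2-I_3)/x$ and $I_3$. What remains consists of polynomials times powers of $Y$, and

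$$\begin{aligned}
\int h_y&=\frac{cC}x, & \int\ell_yh_y&=\frac{c(1+x)C^2}{2x^2}-P_1,\\
\int\ell_y^2&=\frac{cC^2}x-2P_1,\qquad & 3\int h_y^2&=\Big(\frac1{x^3}-1\Big)C^2+\frac{2cC}{x^2}+\frac cx-2P_1 .
\end{aligned}$$

Collecting terms,

$$\begin{aligned}
f={}&-2(1-2x)I_4+\Big(\frac8{3xc}-10\Big)I_3+\frac23\Big(5-4x-\frac4x\Big)I_2-\frac23\big[4+(3-3x+4x^2)\ell_x\big]I_1\\
&-\frac{10}3P_2+\Big[\frac{40}3-\frac6c+\frac23\Big(8-5x-\frac9c\Big)\ell_x\Big]P_1+\frac{c(19x-8)}{3x}C^2\\
&+\Big[6-\frac{58c}3+\Big(6-\frac{38c^2}3\Big)\ell_x\Big]C+c\Big(2-11x+\frac{19x^2}3\Big)\ell_x^2\\
&+\Big(16c-6-\frac{58xc}3\Big)\ell_x+20c-6,
\end{aligned}\tag{A4}$$

$$\begin{aligned}
f_L={}&3cI_4+\Big(6+\frac1x-\frac1{x^2}\Big)I_3+\frac{c^2(1+x)}{x^2}I_2+c^2\Big(\ell_x+\frac1x\Big)I_1+\Big(7-\frac1x\Big)P_2\\
&+\Big[c\Big(\frac1x-7\Big)\ell_x-\frac2x-5-\frac x3\Big]P_1+\frac{c(5-7x-16x^2)}{3x^2}C^2\\
&+c\Big[19+\frac1{3x}+c\Big(11+\frac1x\Big)\ell_x\Big]C-\frac{11}2c^3\ell_x^2-18c^2\ell_x-\frac{58c}3 .
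\end{aligned}\tag{A5}$$

As $c\to0$ these reduce to $c(C^2-2C+2)$ and $c^3(\frac16C^2-\frac5{18}C+\frac{19}{108})$. Both agree with direct integration of the limits $T\to Y^2$ and $L_3\to Y$.

### 2. Fixed $\rho$

Let $\langle\cdot\rangle=\int_0^\rho dx$ with $y=\rho-x$. Put $R=\ln\rho$, $t=x-y$ and $\delta=\partial_x-\partial_y$. Equation (2) gives

$$xy\,\delta E=-z(u_x-u_y),\qquad (x\partial_x+y\partial_y)E=\ell_x+\ell_y .\tag{A6}$$

Up to terms odd under $x\leftrightarrow y$, each of the two integrands ${\cal Q}$ can then be written

$${\cal Q}=\frac{\delta(xy\,VE^2)+c_1E^2}{z^4}+\frac{4E}{z^3}\Big[\delta(xy\,W)+c_2\ell_x+c_3X+c_4\Big]+{\cal Q}\big|_{E=0},\tag{A7}$$

with the following coefficients.

| | ${\cal Q}=T$ | ${\cal Q}=xy(L_2-L_3)^2$ |
|---|---|---|
| $15V$ | $t(-5+15\rho-8\rho^2+6xy)$ | $t(\frac12\rho^2-6xy)$ |
| $15W$ | $(4-12\rho+4\rho^2+3t+3t^2)X-15z^2\ell_x+\frac32zt$ | $[\frac12(72-81\rho+7\rho^2)+(12-15\rho)t-3t^2]X+zt(15u_x-4)$ |
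| $15c_1$ | $\rho^2(10-15\rho+7\rho^2)$ | $\frac12\rho^4$ |
| $15c_2$ | $(2-\rho)(-11+21\rho-8\rho^2)$ | $\frac12(144-306\rho+194\rho^2-31\rho^3)$ |
| $15c_3$ | $22-42\rho+22\rho^2$ | $-\frac12(144-234\rho+89\rho^2)$ |
| $15c_4$ | $\frac12\rho(11-12\rho+5\rho^2)$ | $-\frac14\rho(72-89\rho+15\rho^2)$ |

The total derivative integrates to zero, and $\langle E\,\delta(xyW)\rangle=z\langle W(u_x-u_y)\rangle$. Define

$$G_n=\frac{\langle E^n\rangle}\rho,\quad H=\langle E\ell_x\rangle,\quad K=\langle\ell_x\ell_y\rangle,\quad U=\langle u_xu_y\rangle,$$

$$p_1=\langle\ell_x\rangle,\quad p_2=\langle X\ell_x\rangle,\quad p_3=\langle Y\ell_x\rangle,\quad \Xi=(|R|^2-\zeta_2)\,{\rm Re}R+Rp_1+2\zeta_3-p_2 .$$

Partial fractions, integration by parts and differentiation of convolutions give

$$\begin{gathered}
(2-\rho)K=2p_3,\qquad U=\rho(R^2-2R+2-\zeta_2)-zK,\qquad \langle h_xu_y\rangle=U',\qquad \langle h_xh_y\rangle=U'',\\
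\langle h_xY\rangle=\frac{\rho(R^2-\zeta_2)-p_1}z,\qquad \langle Eh_x\rangle=\frac{\rho\,\Xi}z-\langle\ell_x^2\rangle+K-2p_3 .
\end{gathered}\tag{A8}$$

Differentiating at fixed $x/\rho$ and using Eqs. (A6) and (A8), we get

$$\begin{gathered}
G_2'=\frac{4H}{\rho^2},\qquad G_1'=\frac{2p_1}{\rho^2},\qquad H'=K+\frac\Xi z,\qquad \Xi'=\frac{|R|^2+2({\rm Re}R)^2-\zeta_2+p_1}\rho,\\
p_1'=\frac Rz,\qquad p_2'=\frac{R^2}z,\qquad p_3'=\frac{R^2-\zeta_2-p_1}z .
\end{gathered}\tag{A9}$$

It follows that $\langle EX\rangle=\rho(\Xi-G_1)-z(p_2+p_3)$, since after division by $\rho$ both sides have the same derivative and agree as $\rho\to0$. The remaining integrals are those of the preceding subsection or derivatives of the beta function. The results are

$$\begin{aligned}
15g={}&\frac{\rho^3(10-15\rho+7\rho^2)}{z^4}G_2+\frac4{z^3}\Big[(2-\rho)(-11+21\rho-8\rho^2)H+\rho(22-42\rho+22\rho^2)\Xi\Big]\\
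&-\frac1{z^2}\Big[2\rho(44-51\rho+5\rho^2)G_1+4(47-93\rho+44\rho^2)p_3\\
&\qquad\quad+\rho(48-60\rho)R^2+\rho(40-42\rho+10\rho^2)\zeta_2\Big]\\
&+\frac1z\Big[(204-192\rho)p_1-48\rho R+\rho(78-18\rho)-30U\Big]+90K-60U'-30zU'',
\end{aligned}\tag{A10}$$

$$\begin{aligned}
15g_L={}&\frac{\rho^5}{2z^4}G_2+\frac2{z^3}\Big[(144-306\rho+194\rho^2-31\rho^3)H-\rho(144-234\rho+89\rho^2)\Xi\Big]\\
&+\frac1{z^2}\Big[3\rho(96-84\rho+5\rho^2)G_1+2(174-321\rho+148\rho^2)p_3\\
&\qquad\quad+\rho(198-180\rho+35\rho^2)R^2+\rho(90-72\rho-20\rho^2)\zeta_2\Big]\\
&+\frac1z\Big[(-464+382\rho-10\rho^2)p_1+\rho(8+30\rho)R-\rho(38+22\rho)+30\rho U\Big]+60U'+30zU'' .
\end{aligned}\tag{A11}$$

## Appendix B: The integrals over $\mu$ and $\xi$

Let $\tau$ be $\mu$ or $\xi$, and let $\{M\}=\int_0^1M\,d\tau/\bar\tau$. The integrals (11) converge, but individual terms may diverge at $\tau=1$. We cut these off at $1-\epsilon$ and drop powers of $1/\epsilon$ and $\ln\epsilon$, which cancel in the sum.

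Each term of an integrand is a coefficient times one of the functions of Appendix A. We set aside the simple pole of the coefficient at $\tau=1$ and integrate the rest by parts. By Eqs. (A1) and (A9), this produces only functions of lower weight, so the procedure terminates.

The endpoint values follow from Eq. (2). As $|x|\to\infty$ with $v=y/c$ fixed, $E\to-\frac12\ln v\,(\ln v\pm2\pi i)$. As $|\rho|\to\infty$, $E\to-\frac12[\ln^2(x/y)+\pi^2]$. Thus, at $\tau=0$,

$$I_4=6\zeta_5+12\zeta_2\zeta_3,\qquad G_2=48\zeta_4,\qquad G_1=-4\zeta_2 .$$

At $\mu=1$ we have $x=1$ or $\rho=0$, and the ranges in Eq. (8) shrink to a point. As $x\to0$, $E\to XY+{\rm Li}_2(\bar y)$, so that

$$\begin{gathered}
P_1\to-\zeta_2,\qquad P_2\to2\zeta_3,\qquad I_1\to\zeta_3-\zeta_2X,\qquad I_2,I_3\to2\zeta_3X-\tfrac54\zeta_4,\\
I_4\to2\zeta_3X^2-\tfrac52\zeta_4X+2\zeta_2\zeta_3-3\zeta_5 .
\end{gathered}$$

At $\rho=1/(1-\epsilon)$, Eq. (A9) gives, to the orders needed,

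$$\begin{gathered}
G_2=4(\zeta_2+\zeta_3)\epsilon^2+(2\zeta_2+4\zeta_3-1)\epsilon^3,\qquad H=\tfrac14\,dG_2/d\epsilon,\\
\Xi=-2\zeta_2\epsilon-(\zeta_2+\tfrac12)\epsilon^2,\qquad p_3=\zeta_3-\epsilon .
\end{gathered}$$

The real parts of $P_1$ and $p_1$ both equal $\zeta_2-{\rm Li}_2(\mu)-\frac12\ln^2\mu$ in the $\gamma\gamma$ channel. In the $\gamma\nu$ channel both equal $-\zeta_2-{\rm Li}_2(\bar\xi)-\frac12\ln^2\xi$.

### 1. The integrals of $f$ and $f_L$

As an example of one step, the coefficient of $I_4$ in $\mu^2f$ is $4\mu-2\mu^2$, and $dI_4/d\mu=2I_3/\bar\mu$. Integration by parts adds $(\frac43\mu^3-4\mu^2)/\bar\mu$ to the coefficient $-10\mu^2-\frac83\mu^4/\bar\mu$ of $I_3$. The pole of the sum is $-16/(3\bar\mu)$. Continuing in this way gives

$$\begin{aligned}
-A_2={}&\big\{-\tfrac{16}3I_3+\tfrac83XI_1-\tfrac89I_1+\tfrac89P_2+\tfrac{176}9XP_1+\tfrac{26}9P_1\big\}+\tfrac{16}3\zeta_3+\tfrac{53}{81}\zeta_2-\tfrac{13643}{324},\\[3pt]
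B_2={}&\big\{-\tfrac{16}3I_3+\tfrac83I_2-\tfrac89I_1+\tfrac{22}9P_2-\tfrac89XP_1-\tfrac{1889}{270}P_1\big\}\\
&-\tfrac43(14\zeta_2\zeta_3-3\zeta_5)+\tfrac{185}{18}\zeta_4+\tfrac{1769}{270}\zeta_3-\tfrac{151}{108}\zeta_2+\tfrac{4319}{1080},\\[3pt]
\Lambda_2={}&\big\{-I_3+2I_2+\tfrac16I_1-\tfrac{13}{20}P_2+\tfrac16XP_1-\tfrac{24907}{3600}P_1\big\}\\
&+\tfrac12(14\zeta_2\zeta_3-3\zeta_5)-\tfrac{27}{16}\zeta_4+\tfrac{22307}{3600}\zeta_3-\tfrac{105179}{4320}\zeta_2-\tfrac{58159}{43200}.
\end{aligned}\tag{B1}$$

The terms outside the braces are endpoint contributions and integrals of at most two logarithms.

The integral $\{I_3\}$ is fixed by the endpoint values of $I_4$. Further integration by parts reduces the other braces to integrals of logarithms and dilogarithms. At weight five we use the standard values

$$\begin{aligned}
\int_0^1\frac{\ln^2\tau\ln^2\bar\tau}\tau d\tau&=8\zeta_5-4\zeta_2\zeta_3, & \int_0^1\frac{{\rm Li}_2(\tau)\ln^2\tau}{\bar\tau}d\tau&=6\zeta_2\zeta_3-11\zeta_5,\\
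\int_0^1\frac{{\rm Li}_2(\tau){\rm Li}_2(\bar\tau)}\tau d\tau&=\tfrac92\zeta_5-2\zeta_2\zeta_3,\quad & \int_0^1\frac{{\rm Li}_2(\tau)\ln^2\bar\tau}\tau d\tau&=2\zeta_2\zeta_3-\zeta_5 .
\end{aligned}\tag{B2}$$

The braces needed in Eq. (B1) are then:

| | $\{I_3\}$ | $\{I_2\}$ | $\{XI_1\}$ | $\{I_1\}$ | $\{P_2\}$ | $\{XP_1\}$ | $\{P_1\}$ |
|---|---|---|---|---|---|---|---|
| $x=1/\mu$ | $-3\zeta_5-6\zeta_2\zeta_3$ | | $\zeta_2\zeta_3-4\zeta_5$ | $-\frac{11}4\zeta_4$ | $-22\zeta_4$ | $-\frac54\zeta_4$ | $\zeta_3$ |
| $x=1-1/\xi$ | $\frac92\zeta_5-\zeta_2\zeta_3$ | $6\zeta_2\zeta_3-7\zeta_5$ | | $-\frac54\zeta_4$ | $-\frac52\zeta_4$ | $-\frac{11}2\zeta_4$ | $-2\zeta_3$ |

### 2. The integrals of $g$ and $g_L$

We first remove the derivatives of $U$ by parts, using $U(1)=2-\zeta_2$. The $U$ terms in $-A_1$, $B_1$ and $\Lambda_1$ become, respectively,

$$\begin{gathered}
-10\!\int\!\mu^3U\,d\mu,\qquad 6U(1)+\!\int\!\xi^3\Big(\frac2{\bar\xi}+8-40\xi\Big)U\,d\xi,\\
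-4\!\int\!\xi^3(1+10\xi-48\xi^2+42\xi^3)U\,d\xi .
\end{gathered}$$

We then eliminate $U$ with Eq. (A8). The first relation in Eq. (A8) reads $(1+\mu)K/\mu=2p_3$ or $(2\xi-1)K/\xi=2p_3$. Polynomial division therefore trades $K$ for $p_3$, leaving only a multiple of $K/\tau$. The reduction gives

$$\begin{aligned}
-A_1&=-\tfrac{146}9\!\int\!\frac K\mu d\mu-\tfrac{128}{105}\zeta_4+\tfrac5{18}\zeta_3-\tfrac{2255}{12}\zeta_2-\tfrac{4759}{1080},\\
15B_1&=\big\{-10G_2+80H-\tfrac{50}3\Xi\big\}-\tfrac{535}{12}\!\int\!\frac K\xi d\xi-584\zeta_4+530\zeta_3-445\zeta_2+\tfrac{11}2,\\
15\Lambda_1&=\big\{G_2+60H+\tfrac{88}{15}\Xi\big\}-\tfrac{21553}{240}\!\int\!\frac K\xi d\xi+72\zeta_4+700\zeta_3-\tfrac{1646}3\zeta_2-\tfrac{79}{120}.
\end{aligned}\tag{B3}$$

In the first line we insert the definition of $K$ and integrate over $y<0$ at fixed $x=-b$:

$$\int\frac K\mu d\mu=-\int_0^\infty\frac{\frac12\ln b\,\ln^2(1+b)+\pi^2\ln(1+b)}{b(1+b)}\,db=-\frac{71}4\zeta_4 .$$

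For the other two lines put $L=\ln\bar\xi$. Integration by parts, with Eqs. (A9) and (B2), gives

$$\{\Xi\}=-\tfrac34\zeta_4,\quad \{L\Xi\}=10\zeta_2\zeta_3-\tfrac{31}2\zeta_5,\quad \int\!\frac{L\Xi}\xi d\xi=-\tfrac12\zeta_5,\quad \int\!\frac{Lp_3}\xi d\xi=4\zeta_2\zeta_3-\tfrac92\zeta_5 .$$

From $dG_2/d\xi=-4H$ we have $\int H\,d\xi=12\zeta_4$ and $\{G_2\}=-4\int LH\,d\xi$. Now integrate $dH/d\xi=-K/\xi^2+\Xi/(\xi\bar\xi)$ against $\xi$, $L$ and $\bar\xi L+\xi$ in turn. This gives

$$\int\!\frac K\xi d\xi=\tfrac{45}4\zeta_4,\qquad \{H\}=-2J+18\zeta_2\zeta_3-25\zeta_5,\qquad \{G_2\}=4J-32\zeta_2\zeta_3+38\zeta_5+48\zeta_4,\tag{B4}$$

where $J=\int_0^1LK\,d\xi/\xi$.

## Appendix C: The integral $J$

Let $b=\rho-1$, $l=\ln b$ and $\lambda=\ln\rho$, so that $L=l-\lambda$. Write $D_n={\rm Li}_n(-b)$, and let $s_{np}=S_{n,p}(-b)$ be Nielsen's polylogarithms. Equation (A9) gives

$$p_3=\zeta_3+D_3-2s_{12},\qquad dp_3=\Delta\,dl,\qquad \Delta=D_2-\lambda^2 .$$

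Define the principal-value transform

$${\cal S}[P](\rho)={\rm P}\!\!\int_1^\infty P(\rho')\Big(\frac1{\rho'-\rho}-\frac1{\rho'}\Big)d\rho' .$$

Since $K=2p_3/(2-\rho)$, we have $J=-{\cal S}[Lp_3](2)$.

If $dP=P_\lambda\,d\lambda+P_l\,dl$, integration by parts gives $d{\cal S}[P]={\cal S}[P_\lambda]\,d\lambda+({\cal S}[P_l]+{\rm const})\,dl$. This constant and the constant of integration are fixed by the limit $b\to0$ of the defining integral. With $\Theta=l\lambda^2+2\lambda D_2+2s_{12}$, one finds successively

$$\begin{aligned}
{\cal S}[1]&=-l,\qquad {\cal S}[\lambda]=\zeta_2-l\lambda-D_2,\qquad {\cal S}[L]=2\zeta_2-\tfrac12l^2+l\lambda+D_2,\\
{\cal S}[\Delta]&=-4\zeta_3-2\zeta_2\lambda-lD_2+2D_3+\Theta,\\
{\cal S}[\lambda L]&=-\zeta_3+\zeta_2\lambda-\tfrac12l^2\lambda-D_3+\Theta,\\
{\cal S}[p_3]&=-\tfrac{11}2\zeta_4-lp_3+2\zeta_2D_2+3D_4-D_2^2,\\
{\cal S}[L\Delta]&=\tfrac74\zeta_4+3\zeta_2D_2+3D_4-\tfrac12l^2\Delta+6\zeta_3\lambda+l\lambda\Delta+\tfrac12D_2^2-3\lambda^2D_2-6\lambda s_{12}-6s_{13}.
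\end{aligned}$$

At $b=1$, ${\cal S}[p_3]=-\frac{45}4\zeta_4$, which independently reproduces the first result in Eq. (B4). The last step is

$$d{\cal S}[Lp_3]=\big({\cal S}[L\Delta]+{\cal S}[p_3]+\tfrac{15}4\zeta_4\big)dl-{\cal S}[p_3]\,d\lambda,$$

where, by Eq. (B2), ${\cal S}[Lp_3]\to-\frac12\zeta_3l^2+\frac{15}2\zeta_5-\zeta_2\zeta_3$ as $b\to0$. Integrating up to $b=1$,

$$\begin{aligned}
-J={}&\tfrac{15}2\zeta_5-\zeta_2\zeta_3+\tfrac{45}4\zeta_4\ln2+\int_0^1\Big[\tfrac32D_2^2-6(\lambda s_{12}+s_{13})\Big]\frac{db}b\\
&+\Big[5\zeta_2D_3+6D_5-5\zeta_3D_2-4\zeta_2s_{12}-2D_2D_3-2D_2s_{12}\Big]_{b=1}.
\end{aligned}$$

At $b=1$, $D_n=(2^{1-n}-1)\zeta_n$ and $s_{12}=\zeta_3/8$. Expanding in $b$ turns the two remaining integrals into known alternating Euler sums [8], in which a bar marks the alternating index:

$$\begin{aligned}
\int_0^1D_2^2\,\frac{db}b&=2\zeta(\bar3,2)+4\zeta(\bar4,1)=\tfrac34\zeta_2\zeta_3-\tfrac{17}{16}\zeta_5,\\
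\int_0^1(\lambda s_{12}+s_{13})\frac{db}b&=-\zeta(\bar2,2,1)-2\zeta(\bar3,1,1)=\tfrac12\zeta_2\zeta_3-\tfrac{59}{64}\zeta_5 .
\end{aligned}$$

Therefore

$$J=-\frac{45}4\zeta_4\ln2-\frac{93}{16}\zeta_5+\frac{21}4\zeta_2\zeta_3 .\tag{C1}$$

Equations (B1), (B3), (B4) and (C1) give Table I.
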